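\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newenvironment{proof}{\noindent {\sc Proof:}}{$\Box$ \vspace{2 ex}}
\newcommand{\e}{\epsilon}

\begin{document}

\begin{center} {\bf Jordan Forms in the Finite Symplectic and Orthogonal Groups\\ from Independent Random Variables} \end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Jordan form of a random unipotent element of a finite symplectic or orthogonal group, in any characteristic, is constructed from independent geometric random variables. The sum of the $k$ largest block sizes is distributed, jointly in $k$, as the weight of a heaviest $k$-edge matching of a symmetric path. The families of groups differ only in the weight of the central edge. This yields the Rogers--Ramanujan identities for these groups which Fulman asked for, a correlation inequality on the unipotent variety, and a similar construction for sandpile groups of random graphs. Fulman's two-step Markov chains are also diagonalized, with eigenvectors in product form.
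\end{abstract}

\begin{center} Key words: Conjugacy class, classical group, Jordan form, Rogers--Ramanujan identities, matching, Markov chain. \end{center}

\section{Introduction}

Much of what is known about random permutations rests on two constructions from independent random variables. The cycle counts are independent Poisson variables once the size is randomized \cite{SL}. The Robinson--Schensted shape solves an optimization problem in a random environment \cite{Gr}, and imposing symmetries on the environment produces the orthogonal and symplectic variants \cite{BR}. For the groups $GL(n,q)$, Fulman gave a construction of random Jordan forms from independent coin tosses \cite{F2}; see also \cite{Le}. He gave a second one by a Markov chain, and diagonalizing that chain proved the Rogers--Ramanujan identities \cite{F3}.

The symplectic and orthogonal groups were treated in \cite{F1}, in odd characteristic. There the columns of the Jordan form are generated by two alternating Markov chains $K_1,K_2$. That paper asks for a diagonalization of $K_1K_2$ and $K_2K_1$, for Rogers--Ramanujan identities attached to these groups, and for an explanation of its formulas through independent random variables. The measures were later computed in even characteristic \cite{FG,FST}.

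The main result of this paper is a construction from independent variables which works in every characteristic. Let $D_1,\ldots,D_n$ be independent, with $Prob(D_i \geq d)=q^{-2id}$ for $d=0,1,2,\ldots$. Put one particle at each of the positions $1+D_i+\cdots+D_n$, and let $f_j$ be the number of particles at $j$. Reflect, to get a path whose vertices carry the weights
\[ \cdots \quad f_3 \quad f_2 \quad f_1 \quad f_1 \quad f_2 \quad f_3 \quad \cdots \]
Give each edge the sum of the weights of its ends, and add a constant $\e$ to the central edge. Define $\lambda$ by letting $\lambda_1+\cdots+\lambda_k$ be the largest total weight of $k$ disjoint edges. We prove that $\lambda$ is distributed as the Jordan form of a random unipotent element in the following family.

\begin{center}
\begin{tabular}{r|l|l}
$\e$ & family & characteristic\\ \hline
$-2$ & $\Omega^{\pm}(2n,q)$ & even\\
$-1$ & $O^{\pm}(2n,q)$ & odd\\
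$0$ & $Sp(2n,q)$ & any\\
$1$ & $O^{\pm}(2n+1,q)$ & odd\\
$2$ & $O^{\pm}(2n+2,q) \setminus \Omega^{\pm}(2n+2,q)$ & even
\end{tabular}
\end{center}

As in \cite{F1}, the two types of orthogonal group are pooled, and classes with the same Jordan form are lumped together. If the $f_j$ are themselves taken independent and geometric, one obtains the measures of \cite{F1}. These include the $n \rightarrow \infty$ law of the unipotent part of a uniformly chosen group element. For an example take $f=(2,1,0,1,0,0,\ldots)$. Then $\e=-1,0,1$ give $\lambda=(3,3,1,1)$, $(4,2,1,1)$, $(5,1,1,1,1)$ respectively.

Several properties which are hard to see in the class size formulas can be read from this picture. The largest block is the heaviest edge. So the event that all blocks have size at most $M$ is exactly the condition in Gordon's partition theorem, and a Rogers--Ramanujan identity follows for every $M$ and every family. The partial sums of $\lambda$ are monotone in the $D_i$, so closed conjugation invariant sets of unipotent elements are positively correlated. Reflecting the same weights in a vertex rather than an edge gives the law of the sandpile group of a random graph.

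Some related work should be mentioned. Without the reflection, the construction gives the $GL(n,q)$ measure. That case is a reformulation of the known combinatorics of the Andrews--Gordon identities, due to Burge \cite{Bu} and Warnaar \cite{W1}. In particular Lemma \ref{slots} below is a form of Warnaar's particle motion; see also \cite{DJK}. A reflecting boundary for soliton systems appears in \cite{KOY}. Other identities of Rogers--Ramanujan type have been derived from Kawanaka's Hall--Littlewood sums, which are close to the measures of \cite{F1}; see \cite{IJZ,W2}. Finally, \cite{AH,AHS} match the point counts of symplectic and orthogonal nilpotent orbits with those of unions of enhanced nilpotent orbits over $F_{q^2}$. This gives another reason to expect the base $q^{-2}$ in our identities. To our knowledge the matching description for the symplectic and orthogonal groups is new.

Section \ref{measures} puts the five families of measures into one formula. Section \ref{matchings} proves the matching description and its probabilistic corollaries. Section \ref{RR} derives the Rogers--Ramanujan identities and diagonalizes $K_1K_2$ and $K_2K_1$.

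\section{Unipotent Classes and Measures on Partitions} \label{measures}

For a partition $\lambda$, let $\ell(\lambda)$ be its number of parts, $m_i(\lambda)$ its number of parts of size $i$, and $\lambda'$ its dual. Throughout,
\[ t=1/q, \qquad (x;y)_k=\prod_{j=0}^{k-1}(1-xy^j), \qquad b_k=(t^2;t^2)_k. \]
Fix $\e \in \{-2,-1,0,1,2\}$ and put $\e^+=\max(\e,0)$. Call $\lambda$ {\it $\e$-admissible} if
\begin{enumerate}
\item every part size not congruent to $\e$ modulo $2$ has even multiplicity, and
\item $(-1)^{\ell(\lambda)} \e \leq 0$.
\end{enumerate}
Let $\kappa(\lambda)$ be the number of parts not congruent to $\e$ modulo $2$. For $\e$-admissible $\lambda$ set
\begin{equation} \label{W}
W_{\e}(\lambda)=\frac{t^{\frac{1}{2}\left(\sum_i (\lambda_i')^2+\kappa(\lambda)-|\e| \ell(\lambda)\right)}}{\prod_{i \geq 1} b_{\lfloor m_i(\lambda)/2 \rfloor}},
\end{equation}
and set $W_{\e}(\lambda)=0$ otherwise.

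Family $\e$ in the table acts in dimension $2n+\e^+$. Give each of its unipotent elements the mass $1/|G|$, where $G$ is the full symplectic or orthogonal group containing it. A {\it random unipotent element} of the family is one chosen with probability proportional to this mass. For $Sp(2n,q)$ and $O(2n+1,q)$ this is the uniform choice. In the other cases one first picks the type $\pm$ according to its total mass, and then picks uniformly. The following lemma collects known formulas.

\begin{lemma} \label{mass} If $|\lambda|=2n+\e^+$, the total mass of the unipotent elements with Jordan form $\lambda$ in family $\e$ is $W_{\e}(\lambda)$. \end{lemma}

\begin{proof} For $m \geq 1$ the order formulas give
\[ \frac{1}{|O^+(m,q)|}+\frac{1}{|O^-(m,q)|}=\frac{t^{m(m-1)/2}}{b_{\lfloor m/2 \rfloor}}, \qquad \frac{1}{|Sp(m,q)|}=\frac{t^{m(m+1)/2}}{b_{m/2}} \quad (m \mbox{ even}). \]
Let $q$ be odd. We use Wall's description \cite{Wa}, as recalled in Section 2 of \cite{F1}. A symplectic class with Jordan form $\lambda$ is a choice of sign for each even part size that occurs. Its centralizer has order
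\[ q^{\frac{1}{2}\sum_i ((\lambda_i')^2-m_i^2)} \prod_{i \ odd} |Sp(m_i,q)| \prod_{i \ even} q^{m_i/2} |O^{\pm}(m_i,q)|. \]
An orthogonal class is a choice of sign for each odd part size that occurs. Its centralizer has order
\[ q^{\frac{1}{2}\sum_i ((\lambda_i')^2-m_i^2)} \prod_{i \ odd} |O^{\pm}(m_i,q)| \prod_{i \ even} q^{-m_i/2} |Sp(m_i,q)|. \]
Summing the reciprocals over the signs gives $W_0$ and $W_{\pm 1}$. In the orthogonal case $\ell(\lambda) \equiv |\lambda| \pmod 2$, so condition 2 records the parity of the dimension.

Let $q$ be even. The proportion of elements of $Sp(2n,q)$ which are unipotent with Jordan form $\lambda$ is still $W_0(\lambda)$, by \cite{FG}. The sum of the corresponding proportions in $O^+(2n,q)$ and $O^-(2n,q)$ is $q^{\ell(\lambda)}W_0(\lambda)$, by \cite{FST}. The extra factor is the number of quadratic forms polarizing to the symplectic form that are fixed by such an element. The element lies in $\Omega^{\pm}$ exactly when $\ell(\lambda)$ is even. This gives $W_{\pm 2}$. \end{proof}

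For $0<u^2<q$ define
\[ M_{\e,u}(\lambda)=(u^2t;t^2)_{\infty} \, u^{|\lambda|-\e^+} W_{\e}(\lambda). \]
Theorem \ref{main} will show that this is a probability measure. The measures of \cite{F1} are
\[ M_{Sp,u}=M_{0,u}, \qquad M_{O,u}=\frac{1}{1+u}M_{-1,u}+\frac{u}{1+u}M_{1,u}. \]

\section{Matching Description} \label{matchings}

\subsection{Two lemmas}

Consider a doubly infinite path with integer edge weights $w=(w_j)_{j \in Z}$, all but finitely many of them zero. A {\it $k$-matching} is a set of $k$ edges with no common vertices. Let $G_k(w)$ be the largest weight of a $k$-matching. To {\it contract} edge $j$ is to replace the edges $j-1,j,j+1$ by a single edge of weight $w_{j-1}+w_{j+1}-w_j$. The first lemma is the standard greedy rule for matchings on a path.

\begin{lemma} \label{greedy} Let $j$ be an edge of largest weight, and let $w'$ be obtained by contracting it. Then $\max w' \leq w_j$, and $G_k(w)=w_j+G_{k-1}(w')$ for all $k \geq 1$. \end{lemma}

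\begin{proof} The first claim is immediate. Suppose a $k$-matching contains neither $j$ nor both of $j \pm 1$. If it contains one of $j \pm 1$, exchange that edge for $j$. Otherwise exchange any edge for $j$. The weight does not decrease. So we may restrict to matchings which contain $j$, or contain both of $j \pm 1$. These correspond bijectively to the $(k-1)$-matchings of $w'$ which avoid, respectively contain, the new edge. The correspondence lowers the weight by $w_j$. \end{proof}

Hence the differences $G_k-G_{k-1}$ form a partition, which we call the {\it shape} of the path. Its parts are found by contracting a heaviest edge repeatedly.

From now on a {\it sequence} is a finitely supported sequence $f=(f_1,f_2,\ldots)$ of non-negative integers. Put
\[ N(f)=\sum_j f_j, \qquad S(f)=\sum_j jf_j, \qquad E(f)=2S(f)-N(f)=\sum_j (2j-1)f_j. \]
Let $\lambda^{\e}(f)$ be the shape of the path with weights
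\[ w_0=2f_1+\e, \qquad w_j=w_{-j}=f_j+f_{j+1} \quad (j \geq 1). \]
We call these the {\it $\e$-weights} of $f$. Computing the new weights in Lemma \ref{greedy} gives two rules. In both, $M>0$ is the largest weight.
\begin{enumerate}
\item[(A)] If $f_j+f_{j+1}=M$, contract edge $j$ and then its mirror image. This deletes the entries $f_j,f_{j+1}$ from $f$ and leaves $\e$ unchanged. It removes two parts of size $M$ from the shape.
\item[(B)] If $2f_1+\e=M$, contract the central edge. The new central weight is $2f_2-\e$. So this deletes the entry $f_1$ and replaces $\e$ by $-\e$. It removes one part of size $M$ from the shape.
\end{enumerate}

The second lemma counts the ways of undoing rule (A).

\begin{lemma} \label{slots} Let $M \geq 1$ and $0 \leq c \leq M$. There is a bijection between
\begin{enumerate}
\item sequences $f$ with $f_1 \leq c$ and $f_j+f_{j+1} \leq M$ for all $j$, and
\item pairs $(g,\sigma)$, where $g$ is a sequence with $g_1 \leq c$ and $g_j+g_{j+1}<M$ for all $j$, and $\sigma$ is a finite multiset of non-negative integers.
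\end{enumerate}
If $\sigma$ has $l$ elements, then $g$ is obtained from $f$ by deleting $l$ disjoint pairs of adjacent entries, each with sum $M$. Moreover
\[ S(f)=S(f^*)+\sum_{s \in \sigma} s, \]
where $f^*$ consists of $l$ copies of $(c,M-c)$ followed by $g$. \end{lemma}

\begin{proof} Read $f$ from right to left, starting far out among the zeros. If the next two entries sum to $M$, bracket them as a pair. Otherwise mark the next entry as single. Let $g_1,g_2,\ldots$ be the singles from left to right, and put $g_0=M-c$.

Between $g_j$ and $g_{j+1}$ (before $g_1$, when $j=0$) there are pairs $(x_1,M-x_1),\ldots,(x_r,M-x_r)$, where $r \geq 0$. If $r \geq 1$, the conditions on $f$ and the fact that $g_{j+1}$ was not paired say precisely that
\[ M-g_j \geq x_1 \geq \cdots \geq x_r > g_{j+1}. \]
If $r=0$, they say that $g_j+g_{j+1}<M$ for $j \geq 1$, and that $g_1 \leq c$ for $j=0$. In either case $g$ satisfies the conditions in 2. Conversely, any such $g$ and any such lists of pairs assemble to a sequence $f$ as in 1, and reading $f$ recovers these data.

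So $f$ is determined by $g$ together with an arbitrary finite multiset of {\it slots} $(j,x)$, where $j \geq 0$ and $g_{j+1}<x \leq M-g_j$. Order the slots by increasing $j$ and then by decreasing $x$, and number them $0,1,2,\ldots$. The slot $(j,x)$ receives the number
\[ \sum_{i=0}^{j-1}(M-g_i-g_{i+1})+(M-g_j-x)=jM+c-x-2(g_1+\cdots+g_j). \]
Let $\sigma$ be the multiset of numbers of the slots used.

If the $k$th pair from the left is in slot $(j_k,x_k)$, it occupies the positions $j_k+2k-1$ and $j_k+2k$. It also moves each $g_i$ with $i>j_k$ two places to the right. Hence
\[ S(f)=S(g)+\sum_{k=1}^l \Big[ (j_k+2k)M-x_k+2\sum_{i>j_k} g_i \Big]. \]
The same expression with every $(j_k,x_k)$ replaced by $(0,c)$ is $S(f^*)$. The difference is the sum of the slot numbers. \end{proof}

\subsection{The main theorem}

\begin{theorem} \label{main} Let $\e \in \{-2,-1,0,1,2\}$. Then $|\lambda^{\e}(f)|=2N(f)+\e^+$ for every sequence $f$. For every partition $\lambda$,
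\begin{equation} \label{count}
\sum_{f: \, \lambda^{\e}(f)=\lambda} t^{E(f)}=W_{\e}(\lambda).
\end{equation}
Consequently the following hold.
\begin{enumerate}
\item Let $D_1,\ldots,D_n$ be independent, with $Prob(D_i=d)=(1-t^{2i})t^{2id}$ for $d \geq 0$. Let $f_j$ be the number of $i$ with $1+D_i+\cdots+D_n=j$. Then $\lambda^{\e}(f)$ is distributed as the Jordan form of a random unipotent element of family $\e$ in dimension $2n+\e^+$.
\item Let $f_1,f_2,\ldots$ be independent and geometric, with $Prob(f_j \geq d)=(u^2t^{2j-1})^d$ for $d \geq 0$. Then $\lambda^{\e}(f)$ has law $M_{\e,u}$.
\end{enumerate} \end{theorem}

\begin{proof} The largest part of $\lambda^{\e}(f)$ is the largest $\e$-weight of $f$. We prove the first two assertions for shapes with $\lambda_1 \leq M$, by induction on $M$ and for all $\e$ at once.

For $M=0$, all weights are at most $0$ exactly when $f=0$ and $\e \leq 0$. The empty partition is $\e$-admissible exactly when $\e \leq 0$, and then its $W_{\e}$ is $1$. For $(M,\e)=(1,2)$ there are no sequences and no admissible partitions.

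In every other case, $c=\lfloor (M-\e)/2 \rfloor$ satisfies $0 \leq c \leq M$. This is where the hypothesis $|\e| \leq 2$ is used. The sequences with all $\e$-weights at most $M$ are then those in Lemma \ref{slots}. Let $f$ correspond to $(g,\sigma)$, where $\sigma$ has $l$ elements. By rule (A), $\lambda^{\e}(f)$ consists of $2l$ parts of size $M$ followed by $\lambda^{\e}(g)$. There are two cases.

If $2g_1+\e<M$, put $m=2l$ and $h=g$. Here $h$ ranges over all sequences whose $\e$-weights are less than $M$.

If $2g_1+\e=M$, then $M \equiv \e \pmod 2$ and $g_1=c$. Put $m=2l+1$ and $h=(g_2,g_3,\ldots)$. The inequality $c+h_1<M$ is equivalent to $2h_1-\e<M$. So $h$ ranges over all sequences whose $(-\e)$-weights are less than $M$. Rule (B) applies to $g$.

Put $\e'=(-1)^m \e$. In both cases
\[ \lambda^{\e}(f)=(M^m,\mu), \qquad \mu=\lambda^{\e'}(h), \]
and $f^*$ consists of the first $m$ terms of $c,M-c,c,M-c,\ldots$ followed by $h$. An odd $m$ can occur only when $M \equiv \e \pmod 2$. This agrees with the definition of admissibility: $(M^m,\mu)$ is $\e$-admissible exactly when $\mu$ is $\e'$-admissible and either $m$ is even or $M \equiv \e \pmod 2$.

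By induction $|\mu|=2N(h)+(\e')^+$. We also have $2N(f)=mM+2N(h)$ for $m$ even, and $2N(f)=mM-\e+2N(h)$ for $m$ odd. Since $(-\e)^+=\e^+-\e$, the formula for $|\lambda^{\e}(f)|$ follows.

Let $\delta=0$ if $M \equiv \e \pmod 2$, and $\delta=1$ otherwise. Then $c=(M-\e-\delta)/2$, and $m$ is even if $\delta=1$. Using $\sum_{i=1}^m (-1)^{i}(2i-1)=(-1)^m m$, the first $m$ terms of $f^*$ contribute
\[ \sum_{i=1}^m (2i-1) \, \frac{M+(-1)^i(\e+\delta)}{2}=\frac{Mm^2+m\e'+m\delta}{2} \]
to $E(f^*)$. The remaining terms contribute $E(h)+2mN(h)=E(h)+m|\mu|-m(\e')^+$. Now $\e'-2(\e')^+=-|\e|$ and $N(f)=N(f^*)$, so Lemma \ref{slots} gives
\[ E(f)=E(h)+\frac{Mm^2+2m|\mu|+m\delta-|\e|m}{2}+2\sum_{s \in \sigma} s. \]
Passing from $\mu$ to $(M^m,\mu)$ increases the sum of the squares of the column lengths by $Mm^2+2m|\mu|$. It increases $\kappa$ by $m\delta$ and $\ell$ by $m$. So the middle term is exactly the increase in the exponent of $t$ in (\ref{W}). Summing $t^{2\sum s}$ over multisets with $l=\lfloor m/2 \rfloor$ elements gives $1/b_l$. This proves (\ref{count}).

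In part 1, the map from $(D_1,\ldots,D_n)$ to $f$ is a bijection onto the sequences with $N(f)=n$, and $E(f)=n+2\sum_i iD_i$. So $f$ has probability $b_nt^{E(f)-n}$. Now apply (\ref{count}) and Lemma \ref{mass}. In part 2, $f$ is almost surely finitely supported, and each sequence has probability $(u^2t;t^2)_{\infty}u^{2N(f)}t^{E(f)}$. Apply (\ref{count}) again. \end{proof}

The proof shows that each family has total mass $t^n/b_n$. For $\e=0$ this is Steinberg's count $q^{2n^2}$ of the unipotent elements of $Sp(2n,q)$.

Call a set of partitions of a given size {\it closed} if it is closed under going down in the dominance order.

\begin{cor} \label{harris} Fix $\e$ and $n$. Let $\Lambda$ be the Jordan form of a random unipotent element of family $\e$, and let $A,B$ be closed sets.
\begin{enumerate}
\item $Prob(\Lambda \in A \cap B) \geq Prob(\Lambda \in A) \, Prob(\Lambda \in B)$.
\item $Prob(\Lambda \in A)$ is a non-increasing function of $q$.
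\item All five laws can be realized on one probability space so that, for every $k$, increasing $\e$ by one increases $\Lambda_1+\cdots+\Lambda_k$ by $0$ or $1$.
\end{enumerate} \end{cor}

\begin{proof} We claim that each $G_k$ is a non-increasing function of each $D_i$. Increase $D_i$ by one, changing $f$ to $\tilde{f}$. Then $f$ is recovered from $\tilde{f}$ by merging the positions $j$ and $j+1$, where $j=1+D_i+\cdots+D_n$ is computed before the increase.

Take a $k$-matching for $\tilde{f}$, and perform the merge on both sides of the centre. Keep the central edge if it was used. Suppose $r$ of the other edges lie on a given side. Each has become one vertex or two adjacent vertices. Working outward from the centre, those of these vertices not covered by the kept central edge can be covered by $r$ disjoint edges on that side, which avoid the central edge if it was kept. This gives a $k$-matching for $f$. It covers every particle covered before, and it uses the central edge exactly when the old matching did. So its weight is at least as large, which proves the claim.

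Thus the events $\{\Lambda \in A\}$ and $\{\Lambda \in B\}$ are increasing in the independent variables $D_i$. Part 1 is Harris' inequality \cite{H}. Part 2 holds because the $D_i$ decrease stochastically as $q$ grows. For part 3, use the same $D_i$ for all $\e$, and note that only the central weight changes. \end{proof}

For odd $q$, the closure order on the unipotent classes of the algebraic group $Sp_{2n}$ is the dominance order. So any two closed conjugation invariant subvarieties $X,Y$ of its unipotent variety satisfy
\[ |X(F_q)| \, |Y(F_q)| \leq q^{2n^2} \, |(X \cap Y)(F_q)|. \]

\subsection{Other boundary conditions}

Let $\lambda^{sym}(f)$ be the shape of the path with vertex weights $\ldots,f_3,f_2,f_1,f_2,f_3,\ldots$. Let $\mu(f)$ be the shape of the path with vertex weights $\ldots,0,0,f_1,f_2,\ldots$. In both cases an edge has the sum of the weights of its ends, so contracting an edge deletes its two vertices. The second formula below is the known $GL$ case, included for comparison.

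\begin{theorem} \label{other} For all partitions $\lambda$ and $\mu$, and $0<y<1$,
\[ \sum_{\lambda^{sym}(f)=\lambda} t^{E(f)}=\frac{t^{\sum_i i\lambda_i}}{\prod_i b_{\lfloor m_i(\lambda)/2 \rfloor}}, \qquad \sum_{\mu(f)=\mu} y^{S(f)}=\frac{y^{\sum_i (\mu_i')^2}}{\prod_i (y;y)_{m_i(\mu)}}. \]
\end{theorem}

\begin{proof} In both cases we induct on a bound $M$ for the edge weights, the case $M=0$ being trivial.

For the second formula apply Lemma \ref{slots} with $c=M$. Then $\mu(f)=(M^l,\mu(g))$ and $S(f^*)=S(g)+Ml^2+2lN(g)$. Since $N(g)=|\mu(g)|$, the formula follows.

For the first, apply Lemma \ref{slots} to $(f_2,f_3,\ldots)$ with $c=M-f_1$. Deleting the $l$ pairs and their mirror images removes $2l$ parts of size $M$ and leaves $(f_1,g)$. If $f_1+g_1<M$, put $m=2l$ and $h=(f_1,g)$. If $f_1+g_1=M$, one further contraction leaves the symmetric path centred at $g_1$; put $m=2l+1$ and $h=g$. For each $m \geq 0$, $h$ ranges over all sequences with adjacent sums less than $M$, and $\lambda^{sym}(f)=(M^m,\nu)$ with $\nu=\lambda^{sym}(h)$.

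The sequence $(f_1,(c,M-c)^l,g)$ is $h$ preceded by $m$ entries, and its first $m$ adjacent sums equal $M$. For any sequence we have $E(f)=\sum_i i(f_i+f_{i+1})$. Also $\sum_i (h_i+h_{i+1})=|\nu|$, as both are the total vertex weight of the path of $h$. Therefore
\[ E(f)=E(h)+\frac{Mm(m+1)}{2}+m|\nu|+2\sum_{s \in \sigma} s. \]
Summing over $\sigma$ and $h$ gives the formula. \end{proof}

\begin{cor} Let $q$ be prime, and let the $f_j$ be independent and geometric with $Prob(f_j \geq d)=q^{-(2j-1)d}$. Then $\lambda^{sym}(f)$ has the limit law of the type of the Sylow $q$-subgroup of the sandpile group of an Erd\H{o}s--R\'enyi graph with fixed edge probability in $(0,1)$. The exponent of this subgroup has the same limit law as the exponent in Delaunay's model for the $q$-part of Tate--Shafarevich groups of rank zero curves. \end{cor}

\begin{proof} The sandpile limit law is $(t;t^2)_{\infty}t^{\sum i\lambda_i}/\prod b_{\lfloor m_i/2 \rfloor}$ \cite{Wo}. Delaunay's model \cite{De} gives the group $H \times H$, with $H$ of type $\mu$, the probability $(t;t^2)_{\infty}t^{2\sum (\mu_i')^2-|\mu|}/\prod b_{m_i}$. By Theorem \ref{other} with $y=t^2$, these are the laws of $\lambda^{sym}(f)$ and $\mu(f)$. Both shapes have largest part $\max_j (f_j+f_{j+1})$. \end{proof}

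\section{Rogers--Ramanujan Identities and Diagonalization} \label{RR}

For $1 \leq i \leq M+1$, let $R_{M,i}(x;y)=\sum x^{N(f)}y^{S(f)}$, summed over the sequences with $f_1<i$ and $f_j+f_{j+1} \leq M$ for all $j$. We recall three results of Gordon and Andrews from Chapter 7 of \cite{A}:
\begin{align}
R_{M,i}(1;y) &= \prod_{r \not\equiv 0, \pm i \ (\mathrm{mod} \ 2M+3)} \frac{1}{1-y^r}, \label{gordon}\\
(xy;y)_{\infty}R_{M,i}(x;y) &= \sum_{k \geq 0} (-1)^k x^{(M+1)k} y^{(2M+3)\binom{k+1}{2}-ik} \big(1-x^iy^{(2k+1)i}\big) \frac{(xy;y)_k}{(y;y)_k}, \label{selberg}\\
R_{M,i}(x;y) &= \sum_{N_1 \geq \cdots \geq N_M \geq 0} \frac{x^{N_1+\cdots+N_M} \, y^{N_1^2+\cdots+N_M^2+N_i+\cdots+N_M}}{(y;y)_{N_1-N_2} \cdots (y;y)_{N_{M-1}-N_M} (y;y)_{N_M}}. \label{andrews}
\end{align}

\begin{theorem} \label{identities} Let $M \geq \max(1,\e)$ and $i=1+\lfloor (M-\e)/2 \rfloor$. Put $z=u^2/q$.
\begin{enumerate}
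\item The $M_{\e,u}$ probability that all Jordan blocks have size at most $M$ is
\[ \sum_{k \geq 0} (-1)^k z^{(M+1)k} \, t^{(2M+3)k^2-(2i-1)k} \, (1-z^it^{4ik}) \, \frac{(z;t^2)_k}{b_k}. \]
\item For $u=q^{-1/2}$ this probability is $\prod (1-q^{-2r})$, over $r \geq 1$ with $r \equiv 0, \pm i \pmod{2M+3}$. Equivalently,
\[ \sum_{\substack{\lambda \ \e\text{-admissible} \\ \lambda_1 \leq M}} \frac{t^{\frac{1}{2}\left(\sum_j (\lambda_j')^2+|\lambda|+\kappa(\lambda)-|\e| \ell(\lambda)-\e^+\right)}}{\prod_j (t^2;t^2)_{\lfloor m_j(\lambda)/2 \rfloor}}=\prod_{r \not\equiv 0, \pm i \ (\mathrm{mod} \ 2M+3)} \frac{1}{1-t^{2r}}. \]
\item In family $\e$ and dimension $2n+\e^+$, the total mass of the elements $g$ with $(g-1)^M=0$ is
\[ q^n \sum_{\substack{N_1 \geq \cdots \geq N_M \geq 0 \\ N_1+\cdots+N_M=n}} \frac{q^{-2(N_1^2+\cdots+N_M^2+N_i+\cdots+N_M)}}{b_{N_1-N_2} \cdots b_{N_{M-1}-N_M} b_{N_M}}. \]
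\end{enumerate} \end{theorem}

\begin{proof} The largest part of $\lambda^{\e}(f)$ is at most $M$ exactly when $2f_1+\e \leq M$ and $f_j+f_{j+1} \leq M$ for all $j$. The first condition says that $f_1<i$. Since $t^{E(f)}=t^{-N(f)}(t^2)^{S(f)}$, Theorem \ref{main} gives
\[ \sum_{\lambda_1 \leq M} u^{|\lambda|-\e^+}W_{\e}(\lambda)=R_{M,i}(u^2/t;t^2). \]
The three parts follow from (\ref{selberg}), (\ref{gordon}) and (\ref{andrews}) respectively. \end{proof}

The case $\e=0$, $M=1$ of part 2 is the one observed in Remark 3 of \cite{F1}. When $M$ is a power of the characteristic, part 3 counts the solutions of $g^M=1$.

We turn to the Markov chains. Write $y=t^2$ and $z=u^2t$. For $0 \leq b \leq a$ define
\[ T_1(a,b)=\frac{u^at^{a(a+1)/2}}{(y;y)_{(a-b)/2}} \quad (a-b \mbox{ even}), \qquad T_2(a,b)=\frac{u^at^{a(a-1)/2}}{(y;y)_{\lfloor (a-b)/2 \rfloor}}, \]
and let all other entries be zero. After collecting powers of $q$, the chains of \cite{F1} are
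\[ K_1(a,b)=T_1(a,b)\frac{P'_{O,u}(b)}{P'_{Sp,u}(a)}, \qquad K_2(a,b)=T_2(a,b)\frac{P'_{Sp,u}(b)}{P'_{O,u}(a)}. \]
The functions $P'_{O,u}$ and $P'_{Sp,u}$ of \cite{F1} are the $\phi_0$ and $\psi_0$ defined next.

Put $\alpha_j=z^jy^{j^2-j}$ and $\beta_j=z^jy^{j^2}$. For $r \geq 0$ and $s \geq r-1$ put
\[ e_{r,s}(n)=\frac{1}{(y;y)_{n-r}(z;y)_{n+s+1}} \quad (n \geq r), \qquad e_{r,s}(n)=0 \quad (n<r). \]
For $k \geq 0$, let $r=\lceil k/2 \rceil$ and $s=\lfloor k/2 \rfloor$, and define
\begin{align*}
\phi_k(2n)&=\alpha_n \, e_{r,r-1}(n), & \phi_k(2n+1)&=u\beta_n \, e_{s,s}(n),\\
\psi_k(2n)&=\beta_n \alpha_r \, e_{r,r-1}(n), & \psi_k(2n+1)&=\alpha_{n+1}\beta_s \, e_{s,s}(n).
\end{align*}

\begin{theorem} \label{diag} Let $\theta_k=u^{2k}/q^{k^2}$. Then
\[ K_1 \frac{\phi_k}{\phi_0}=\frac{\psi_k}{\psi_0}, \qquad K_2 \frac{\psi_k}{\psi_0}=\theta_k \frac{\phi_k}{\phi_0}. \]
Hence $K_1K_2$ and $K_2K_1$ have eigenvalues $\theta_0,\theta_1,\ldots$, with right eigenvectors $\psi_k/\psi_0$ and $\phi_k/\phi_0$ respectively. Both eigenvector matrices are lower triangular with nonzero diagonal. \end{theorem}

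\begin{proof} Triangularity follows from the definition of $e_{r,s}$. It remains to show that $T_1\phi_k=\psi_k$ and $T_2\psi_k=\theta_k\phi_k$.

Let $(Bv)(n)=\sum_{j \leq n} v(j)/(y;y)_{n-j}$, with $(Bv)(-1)=0$. Write $v^0(n)=v(2n)$ and $v^1(n)=v(2n+1)$. Then
\begin{align*}
(T_1v)(2n)&=\beta_n Bv^0(n), & (T_2v)(2n)&=\alpha_n \big[Bv^0(n)+Bv^1(n-1)\big],\\
(T_1v)(2n+1)&=u^{-1}\alpha_{n+1}Bv^1(n), & (T_2v)(2n+1)&=u\beta_n \big[Bv^0(n)+Bv^1(n)\big].
\end{align*}
We use the limiting $q$-Chu--Vandermonde sum which underlies Bailey's lemma:
\[ \sum_{j=0}^m \frac{x^jy^{j^2}}{(y;y)_{m-j}(y;y)_j(xy;y)_j}=\frac{1}{(y;y)_m(xy;y)_m}. \]
Taking $x=zy^{2j-1}$, $zy^{2j}$ and $zy^{2j+1}$ for a fixed $j$, it gives the following identities between functions of $n$:
\begin{equation} \label{bailey}
B[\alpha_ne_{j,j-1}]=\alpha_je_{j,j-1}, \qquad B[\beta_ne_{j,j}]=\beta_je_{j,j}, \qquad B[\alpha_{n+1}e_{j,j+1}]=\alpha_{j+1}e_{j,j+1}.
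\end{equation}
The first two show that $T_1\phi_k=\psi_k$.

Directly from the definition, for $j' \geq j$,
\begin{equation} \label{contig}
(1-zy^{j+j'})e_{j,j'}=e_{j,j'-1}-zy^{j+j'}e_{j+1,j'}, \qquad e_{j,j+1}(n-1)=e_{j+1,j}(n).
\end{equation}
Since $\alpha_{j+1}=zy^{2j}\alpha_j$ and $\beta_{j+1}=zy^{2j+1}\beta_j$, the first relation telescopes to
\[ \alpha_re_{r,r-1}=\sum_{j \geq r}(\alpha_j-\alpha_{j+1})e_{j,j}, \qquad \beta_se_{s,s}=\sum_{j \geq s}(\beta_j-\beta_{j+1})e_{j,j+1}. \]
These sums are finite at each $n$. Note that $\alpha_j\beta_j=\theta_{2j}$, $\alpha_{j+1}\beta_j=\theta_{2j+1}$ and $\theta_{j+1}=zy^j\theta_j$. So (\ref{bailey}) and then (\ref{contig}) give
\begin{align*}
B\psi_k^0&=\sum_{j \geq r}(\theta_{2j}-\theta_{2j+1})e_{j,j}=\sum_{j \geq r}(\theta_{2j}e_{j,j-1}-\theta_{2j+1}e_{j+1,j}),\\
B\psi_k^1&=\sum_{j \geq s}(\theta_{2j+1}-\theta_{2j+2})e_{j,j+1}=\sum_{j \geq s}(\theta_{2j+1}e_{j,j}-\theta_{2j+2}e_{j+1,j+1}).
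\end{align*}
Add the first expression for $B\psi_k^0$ to the second expression for $B\psi_k^1$. For either parity of $k$, every term cancels except $\theta_ke_{s,s}$. Next add the second expression for $B\psi_k^0(n)$ to the first expression for $B\psi_k^1(n-1)$, using the second relation in (\ref{contig}). Every term cancels except $\theta_ke_{r,r-1}(n)$. Hence $T_2\psi_k=\theta_k\phi_k$. \end{proof}

{\bf Remarks:}
\begin{enumerate}

\item For $\e=0$, the number of Jordan blocks is the least number of edges needed to cover the occupied vertices. In part 2 of Theorem \ref{main} it therefore depends only on the independent events $\{f_j>0\}$. At $u=1$ this realizes the limiting Rudvalis--Shinoda distribution of the dimension of the fixed space. We do not have an interpretation of each separate factor in the products of Theorem 3 of \cite{F1}.

\item For odd $q$ the full conjugacy class is recovered by independent coin tosses. By the proof of Lemma \ref{mass}, the signs are independent given $\lambda$. A sign attached to an odd multiplicity is fair. A sign attached to an even multiplicity $m$ is $+$ with probability $(1+q^{-m/2})/2$. In even characteristic Theorem \ref{main} describes only the Jordan form.

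\item The unitary groups are not covered. Their measure comes from the second formula of Theorem \ref{other} at $y=-1/q$, and the weights of individual sequences then have both signs.

\item The proof of Theorem \ref{main} compares two counts. It would be interesting to find statistics of the unipotent element itself which play the role of $D_1,\ldots,D_n$.

\end{enumerate}

\end{document}
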